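# Magnetization Reversal in Ferromagnetic Film by Electromagnetic Fronts: Validity of the Modified KdV Description

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider plane electromagnetic (EM) waves of length $\varepsilon^{-1}$ in an isotropic, undamped ferromagnetic film, with the magnetization turning through an arbitrary angle. We prove that the coupled Landau-Lifshitz and Maxwell equations follow the focusing modified KdV equation for times of order $\varepsilon^{-3}$, with uniform error $O(\varepsilon^2)$. The result holds for all positive values of the exchange constant, the coupling constant and the bias field. It yields solutions of the full equations in which an EM front reverses the whole magnetization of a region of length of order $\varepsilon^{-3}$.

PACS: 75.60.Jk, 05.45.Yv, 02.30.Jr, 41.20.-q

The speed of magnetic recording is limited by the time needed to reverse a magnetization, and picosecond switching through precession has been observed in thin films [1]. When the switching field belongs to an EM wave, the Landau-Lifshitz (LL) and Maxwell equations must be solved together. Veerakumar and Daniel [2] reduced this system formally to the modified KP-II (MKP-II) equation, under one relation between the material parameters. The reversal they obtained is a change of sign of an $O(\varepsilon)$ component of the magnetization between two different solutions. In one dimension, Nakata [3] had formally derived a modified KdV (mKdV) equation for the rotation angle without exchange; see also Leblond [4]. Saravanan and Arnaudon [5] give the formal derivation with exchange. The rigorous asymptotic results known to us concern either waves close to a uniform state [6-8] or the LL equation without Maxwell's equations [9-11]. None of them covers a long EM wave that turns the magnetization through a finite angle. The purpose of this paper is to prove the long-wave reduction for such waves, with an error bound, and to deduce a complete reversal. The mKdV equation itself is not new; the proof of its validity is.

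In units in which the velocity of light and the permeability are one, the model of [2] is

$$
\partial_t\mathbf M=\mathbf M\wedge(J\nabla^2\mathbf M+A\mathbf B),\quad \partial_t\mathbf B=-\nabla\wedge\mathbf E,\quad \partial_t\mathbf E=\nabla\wedge(\mathbf B-\mathbf M), \tag{1}
$$

with $|\mathbf M|=1$, $\nabla\cdot\mathbf B=0$ and $J,A>0$. The film is the $xy$-plane. The explicit line and lump solutions used in [2] each depend on a single linear phase, and we too consider plane waves, with $x$ along the direction of travel. Then $B^x$ is constant. We take $B^x=0$, as is the case when the film ahead of the wave is magnetized along its normal.

Write $u=M^x$, $m=M^y+iM^z=\rho e^{i\theta}$ with $\rho^2=1-u^2$, and $B=B^y+iB^z$. Let $F$ be the complex form of $\hat{\mathbf x}\wedge\mathbf E$. Fix $b>1$, so that the bias field is $(b-1)\mathbf M$, and put

$$v=(1-1/b)^{1/2},\qquad G=F-vB,\qquad K=B-bm .$$

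From now on $x$ is the coordinate moving with velocity $v$. Equations (1) become

$$
\begin{aligned}
&B_t=-G_x,\qquad G_t=2vG_x-K_x/b,\\
&\theta_t=\Omega:=v\theta_x+Abu+\frac{Au}{\rho}\,{\rm Re}(e^{-i\theta}K)-Ju\theta_x^2-\frac J\rho\Big(\frac{u_x}{\rho}\Big)_x,\\
&u_t=\Gamma:=vu_x+J(\rho^2\theta_x)_x+A\rho\,{\rm Im}(e^{-i\theta}K).
\end{aligned}\tag{2}
$$

For $U=(\theta,u,B,G)$ this is $U_t=\mathcal J\mathcal H'(U)$, where $\mathcal J$ is a constant skew operator and

$$
\mathcal H=\int\Big[\mathfrak h+\frac A2|G|^2+\frac A{2b}|K|^2\Big]dx,\qquad
\mathfrak h=\frac J2\Big(\frac{u_x^2}{\rho^2}+\rho^2\theta_x^2\Big)+\frac{Ab}2u^2+vu\theta_x . \tag{3}
$$

When $v^2>JAb$ the quadratic part of $\mathcal H$ is indefinite, so conservation of $\mathcal H$ alone cannot control the error.

We first carry out the reductive perturbation. Put $\xi=\varepsilon x$, $\tau=\varepsilon^3t$, $\eta=\varepsilon^2$, $u=\varepsilon\hat u$ and $(G,K)=\eta e^{i\theta}(\hat g,\hat\kappa)$. Let $\mathcal D_\xi=\partial_\xi+i\theta_\xi$ and $\mathcal D_\tau=\partial_\tau+i\theta_\tau$, and denote real and imaginary parts by $\parallel$ and $\perp$. Equations (2) are equivalent to

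$$\mathcal D_\xi(2v\hat g-\hat\kappa/b)=\eta\,\mathcal D_\tau\hat g,\tag{4a}$$
$$\mathcal D_\xi\hat\kappa+2vb^2\mathcal D_\tau\rho+\eta b\,\mathcal D_\tau(\hat g+2v\hat\kappa)=0,\tag{4b}$$
$$A\rho\hat\kappa_\perp=\eta\hat u_\tau-v\hat u_\xi-J(\rho^2\theta_\xi)_\xi,\tag{4c}$$
$$Ab\hat u=-v\theta_\xi+\eta\big[\theta_\tau-A\hat u\hat\kappa_\parallel/\rho+J\hat u\theta_\xi^2+J\rho^{-1}(\hat u_\xi/\rho)_\xi\big].\tag{4d}$$

At $O(\eta^0)$, with $\theta=\Theta$ and $f=\Theta_\xi$, these are solved by

$$
u_0=-\frac{vf}{Ab},\qquad \kappa_0=-\lambda\Big(\frac{f^2}2+if_\xi\Big),\qquad g_0=\frac{\kappa_0}{2vb},\qquad \lambda=\frac{JAb-v^2}{A^2b},\tag{5}
$$

provided that

$$
\Theta_\tau=\mu\Big(\Theta_{\xi\xi\xi}+\frac12\Theta_\xi^3\Big),\qquad \mu=\frac{JAb-v^2}{2vA^2b^3}. \tag{6}
$$

This is the computation that gives the mKdV flow of inextensible curves [12]. The function $f$ solves the focusing mKdV equation $f_\tau=\mu(f_{\xi\xi\xi}+\frac32f^2f_\xi)$.

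Fix $T>0$, and let $\mathcal S$ be the class of smooth functions of $\tau\in[0,T]$ with values in Schwartz space. Schwartz data give a global solution with $f\in\mathcal S$ [13], and the limits of $\Theta$ at $\xi=\pm\infty$ do not depend on $\tau$.

At $O(\eta)$ let $\theta=\Theta+\eta\Theta_1$ and $f_1=\Theta_{1\xi}$. The symbols $s_n$ denote elements of $\mathcal S$ determined by $f$. Equations (4d) and (4c) give $u_1=-vf_1/(Ab)+s_1$ and $\kappa_{1\perp}=-\lambda f_{1\xi}+s_2$. The two parts of (4b), followed by (4a), give

$$
\begin{aligned}
&\kappa_{1\parallel}=-\lambda ff_1-\int_\xi^\infty s_3\,d\xi',\qquad
\Theta_{1\tau}=\mu\Big(\Theta_{1\xi\xi\xi}+\frac32f^2\Theta_{1\xi}\Big)+s_4,\\
&2vg_1-\kappa_1/b=-e^{-i\Theta}\int_\xi^\infty\partial_\tau(e^{i\Theta}g_0)\,d\xi'.
\end{aligned}\tag{7}
$$

We take $\Theta_1(\cdot,0)=0$. The usual weighted energy estimates for this linear equation give $\Theta_1\in\mathcal S$.

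The pair $(g_1,\kappa_1)$ need not decay at $-\infty$. It equals $\sigma(\xi)(g^-(\tau),\kappa^-(\tau))$ modulo $\mathcal S$, where $\kappa^-$ is real and $\sigma$ is a smooth cutoff equal to 1 for $\xi\le-1$ and to 0 for $\xi\ge0$. This tail is weak radiation, which we continue on the scale $X=\eta\xi$. Extend $g^-,\kappa^-$ to compactly supported smooth functions of $\tau$. Solve, for complex $g^o$ and real $\kappa^o,\vartheta$,

$$
\partial_X(2vg^o-\kappa^o/b)=g^o_\tau,\qquad \kappa^o_X+2ivb^2\vartheta_\tau+b(g^o+2v\kappa^o)_\tau=0, \tag{8}
$$

with $(g^o,\kappa^o)=(g^-,\kappa^-)$ at $X=0$. The imaginary parts are solved by $g^o_\perp=g^-_\perp(\tau+X/2v)$ and $\vartheta=-g_\perp^o/(2vb)$. The real parts form a hyperbolic system with the nonzero speeds $\pm1-v$. Hence the solution exists and has compact support in $X$ for $\tau\in[0,T]$.

Define the approximate solution $U^a$ by

$$
\begin{aligned}
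\theta^a&=\Theta+\eta\Theta_1+\eta^2\sigma\,\vartheta(\eta\xi,\tau),\\
(\hat g,\hat\kappa_\parallel)&=(g_0,\kappa_{0\parallel})+\eta(g_1,\kappa_{1\parallel})+\eta\sigma\big[(g^o,\kappa^o)(\eta\xi,\tau)-(g^-,\kappa^-)\big].
\end{aligned}\tag{9}
$$

We obtain $\hat u$ by iterating (4d) three times from $\hat u=0$, and then $\hat\kappa_\perp$ from (4c). Thus (4c) holds exactly and (4d) holds up to $O(\eta^3)$ in every $H^s(d\xi)$. In the same spaces, $\hat u$ and $\hat\kappa_\perp$ agree with their two-term expansions up to $O(\eta^2)$.

In (4a) and (4b) the terms of orders $1$ and $\eta$ cancel, and so do the terms $\eta^2\sigma\times(8)$. The bracket in (9) is $O(\eta|\xi|)$. Apart from the $O(\eta^2)$ remainders just mentioned, each remaining term is therefore either $O(\eta^2)$ with rapid decay in $\xi$, or $O(\eta^3)$ on an interval of length $O(\eta^{-1})$. The residual is thus $O(\eta^2)$ in every $H^s(d\xi)$.

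In the original variables, with $(g^a,\kappa^a)=e^{-i\theta^a}(G^a,K^a)$, we have

$$
\begin{gathered}
U^a_t=\mathcal J\mathcal H'(U^a)-S,\qquad \|S\|_{H^1}\lesssim\varepsilon^{13/2},\\
\theta^a_x=\varepsilon f+O(\varepsilon^3),\qquad \theta^a_t=\varepsilon^3\Theta_\tau+O(\varepsilon^5),\\
u^a=\varepsilon u_0+O(\varepsilon^3),\qquad (g^a,\kappa^a)=\varepsilon^2(g_0,\kappa_0)+O(\varepsilon^4).
\end{gathered}\tag{10}
$$

The remainders are uniform, and they gain a factor $\varepsilon$ under $\partial_x$ and $\varepsilon^3$ under $\partial_t$. Here and below $\|\cdot\|$ is the norm of $L^2(dx)$, constants do not depend on $\varepsilon$, and functions of $(\xi,\tau)$ are evaluated at $(\varepsilon x,\varepsilon^3t)$. We call a state smooth if it differs from $(\mathbf M^a,B^a,F^a)$ by an element of every $H^s$, continuously in time.

**Theorem.** *Let $J,A,T>0$ and $b>1$, and let $\Theta$ solve (6) with $\Theta_\xi(\cdot,0)$ in Schwartz space. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. For all smooth initial data with*

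$$\|\mathbf M-\mathbf M^a\|_{H^1}+\|B-B^a\|+\|F-F^a\|\le\varepsilon^{7/2},$$

*Eqs. (1) have a smooth plane-wave solution for $0\le t\le T\varepsilon^{-3}$. Every such solution satisfies, throughout this interval,*

$$
\begin{gathered}
\|m-e^{i\Theta}\|_\infty\le C\varepsilon^2,\qquad \Big\|M^x+\frac{\varepsilon v}{Ab}\Theta_\xi\Big\|_\infty\le C\varepsilon^3,\\
\|(G,K)-\varepsilon^2e^{i\Theta}(g_0,\kappa_0)\|\le C\varepsilon^{5/2}.
\end{gathered}\tag{11}
$$

No smallness of $\Theta$ or $T$ is assumed, and $\mu$ may have either sign or vanish. The proof combines a relative energy [14], a normal form [15] for the one branch whose energy can be negative, and a monotone weight [13,16] that measures the escape of the other branches from the front.

*(i) The error equation.* Fix $k_*\ge1$ with $J(Ab+Jk_*^2)>v^2$, and let $D=-i\partial_x$. Choose even cutoffs $\chi,\chi_1\in C_c^\infty$ with $\chi=1$ on $[-k_*,k_*]$ and $\chi_1=1$ near ${\rm supp}\,\chi$. Put $P=\chi_1(D)$, and let $\delta$ denote the difference between an exact and an approximate quantity.

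A frame rotating with $\theta$ itself would lose derivatives. We therefore set

$$h=(1-P)\delta\theta,\qquad \tilde\theta=\theta-h,\qquad (g,\kappa)=e^{-i\tilde\theta}(G,K),$$

and note that $\|h\|_{H^1}\lesssim\|\delta\theta_x\|$. The error is $R=(\delta\theta_x,\delta u,\delta g_\parallel,\delta\kappa_\parallel,\delta g_\perp,\delta\kappa_\perp)$. With $q=(1+\xi^2)^{-1/2}$, we measure it by

$$
\begin{aligned}
\|R\|_*^2&=\|R\|^2+\|\delta u_x\|^2,\\
N^2&=\|R\|_*^2+\varepsilon^2\|q^2\delta\theta\|^2+\varepsilon^3\|\delta\theta\|^2+\varepsilon^7 .
\end{aligned}\tag{12}
$$

Initially $N\lesssim\varepsilon^{7/2}$. We work on an interval on which $N\le\varepsilon^3$, so that $\|\delta\theta\|_\infty\le\varepsilon^{9/4}$ and $|u|\lesssim\varepsilon$. The identity $e^{-i\theta^a}\delta K-\delta\kappa=(e^{iP\delta\theta}-1)\kappa$, its analogue for $G$, and (10) give

$$\|e^{-i\theta^a}(\delta G,\delta K)-(\delta g,\delta\kappa)\|\lesssim\varepsilon N. \tag{13}$$

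We shall use one commutator formula. Let $\gamma\in C_c^\infty$, $a\in\mathcal S$, and let $n$ be a polynomial times a bounded function. Taylor's formula in the integral kernel gives, on $L^2$,

$$\gamma(D)\,a\,n(D)=a\,(\gamma n)(D)-i\varepsilon a_\xi\,(\gamma'n)(D)+O(\varepsilon^2). \tag{14}$$

The left side and the first term on the right also differ by $O(\varepsilon)$ as operators from $L^2$ to the weighted space $qL^2$.

In the new frame, (2) reads

$$
\begin{aligned}
&(\theta_x)_t=\Omega_x,\qquad u_t=\Gamma,\qquad g_t=(\partial_x+i\tilde\theta_x)(2vg-\kappa/b)-i\tilde\theta_tg,\\
&\kappa_t=-(\partial_x+i\tilde\theta_x)g-i\tilde\theta_t\kappa+be^{ih}(u\Gamma/\rho-i\rho\Omega).
\end{aligned}\tag{15}
$$

Here $e^{-i\theta}K=e^{-ih}\kappa$, $\tilde\theta_x=\theta_x^a+P\delta\theta_x$ and $\tilde\theta_t=\theta^a_t+P(\Omega-\theta_t^a)$. We have $L^2\cdot L^2\subset H^{-1}$, $H^1\cdot H^{-1}\subset H^{-1}$ and $P:H^{-1}\to L^2\cap L^\infty$. So the right side of (15) is a $C^2$ function of $R$, from a small $\|\cdot\|_*$-ball into $H^{-2}$, with uniform bounds. Its Taylor remainder is $O(N^2)=O(\varepsilon^3N)$. The residual is also $O(\varepsilon^3N)$, since $N\ge\varepsilon^{7/2}$.

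Let $\mathfrak F$ be the autonomous vector field obtained from (15) by putting $h=0$, $\tilde\theta_x=\theta_x$ and $\tilde\theta_t=\Omega$. The linear part of (15) differs from that of $\mathfrak F$ by $O(\varepsilon^3)$ terms and by terms $\varepsilon^2a\,n(D)(1-P)R$, possibly differentiated in $x$. The latter contain a factor $g^a$ or $\kappa^a$. By (14) they are $O(\varepsilon^3N)$ after applying $\gamma(D)$, whenever ${\rm supp}\,\gamma\subset{\rm supp}\,\chi$.

For such $\gamma$, expansion of the linearization of $\mathfrak F$ by (5) and (10) gives

$$
\gamma(D)\big[R_t-L_0R-\varepsilon fL_1R-\varepsilon^2f^2L_2R-\varepsilon^2f_\xi L_3R\big]=O(\varepsilon^3N)\quad\text{in }L^2. \tag{16}
$$

The $L_n=L_n(D)$ are matrix differential operators with constant coefficients. With $\Omega_0=v\theta_x+(Ab-J\partial_x^2)u$, the system defined by $L_0$ is

$$
\begin{aligned}
&(\theta_x)_t=\Omega_{0x},\qquad u_t=(vu+J\theta_x)_x+A\kappa_\perp,\\
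&g_t=(2vg-\kappa/b)_x,\qquad \kappa_t=-g_x-ib\Omega_0 .
\end{aligned}\tag{17}
$$

Two symmetries of $\mathfrak F$ will be used.

(a) $\mathfrak F$ commutes with the change of sign of $(\theta_x,u,g_\perp,\kappa_\perp)$. Hence $L_0$ and $L_2$ preserve the block $(g_\parallel,\kappa_\parallel)$ and its complement, while $L_1$ and $L_3$ exchange them.

(b) $\mathfrak F$ is reversible under $(x,t,g_\perp,\kappa_\perp)\to-(x,t,g_\perp,\kappa_\perp)$. The symbols $L_0,L_1,L_2$ arise from linearizing at constant states with $g_\perp=\kappa_\perp=0$. They are therefore purely imaginary matrices once the last two coordinates are multiplied by $i$.

*(ii) The linear waves.* Put $\Pi=Ab+Jk^2$. For waves $e^{i(kx-\omega t)}$ of (17), the $\parallel$ block has $\omega+vk=\pm k$. In the other block $z=(\omega+vk)^2$ solves

$$(z-\Pi^2)(z-k^2)=A\Pi k^2 .$$

One root is $z_+>k^2$. The other is $k^2v_*(k)^2$, where $v_*^2=\Pi(\Pi-A)/z_+$. Here $0<v_*<1$ and $v_*=v+\mu k^2+O(k^4)$. The six frequencies are

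$$\omega_0=k(v_*-v),\quad \omega_1=-k(v_*+v),\quad \omega_{2,3}=k(\pm1-v),\quad \omega_{4,5}=\pm\sqrt{z_+}-vk .$$

They are distinct for $k\ne0$. For $j\neq0$ we have $c_j:=\omega_j'(0)\ne0$, and $\omega_j(k)\neq0$ when $k\neq0$.

At $k=0$ the eigenvalue zero is semisimple, and the four branches through it have different slopes. Thus $L_0(k)$ has dual bases of right and left eigenvectors $e_j(k),l_j(k)$ that are smooth on $\mathbb R$. We choose them real in the coordinates of (b), with

$$e_0(0)=(1,-v/(Ab),0,0,0,0)^{\sf T},\qquad l_0(0)=(1,0,0,0,0,0).$$

The first equation of (15) is a conservation law, and $\mathfrak F$ is $O(\varepsilon^3)$ at the constant state $\varepsilon e_0(0)$. Consequently

$$l_0(0)L_1(0)=0,\qquad L_1(0)e_0(0)=0. \tag{18}$$

Set $R_j=(\chi l_j)(D)R$. Let $Q$ be the quadratic part of (3), written in the variables of (17). It is conserved by (17). We claim that

$$Q(R)+C\|R_0\|^2\ge c\|R\|_*^2 \tag{19}$$

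for some $c,C>0$. For $|k|\ge k_*$ the symbol $Q(k)$ is coercive by the choice of $k_*$. For $|k|\le k_*$ it suffices, by compactness, to show that $Q(k)$ is positive definite on $\ker l_0(k)$.

This is clear at $k=0$, where the kernel is $\{\theta_x=0\}$. For $k\ne0$ the $e_j$ are $Q$-orthogonal, because their frequencies differ. If $Q(e_j)$ vanished for some $j\neq0$, then $e_j$ would lie in $\ker Q(k)$. By (17) this kernel is contained in $\ker L_0(k)$, which contradicts $\omega_j(k)\ne0$. Continuity from $k=0$ now gives $Q(e_j)>0$ for all $j\ne0$, and (19) follows.

*(iii) Escape of the branches $j\neq0$.* Let $\Lambda=(1+\partial_\xi)^{-1}$. It has symbol $\varepsilon/(\varepsilon+ik)$ and the positive kernel $e^{-(\xi-\xi')}1_{\xi>\xi'}$, so it is bounded on $L^2$ and on $qL^2$. Put

$$V_j=\Lambda R_j,\qquad W=\sum_{j\ne0}\|qV_j\| .$$

The symbol of $\Lambda$, multiplied by $\min(|k|,1)$, is $O(\varepsilon)$. So for every smooth bounded $n(k)$ with $n(0)e_0(0)=0$,

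$$\Lambda n(D)R=\sum_{j\ne0}n(0)e_j(0)V_j+O(\varepsilon N)\quad\text{in }L^2. \tag{20}$$

Taking for $n$ the projection on the last four components gives, for any $\psi$,

$$\Big|\int\psi\,(\delta g,\delta\kappa)\,dx\Big|\lesssim\|q^{-1}(1-\partial_\xi)\psi\|\,(W+\varepsilon N). \tag{21}$$

Next, combine (14), (18) and (20) with the identity $\Lambda(fZ)=f\Lambda Z-\Lambda(f_\xi\Lambda Z)$. With constants $\alpha_n$ depending on $\gamma$ and $j$, this gives

$$
\Lambda(\gamma l_j)(D)[fL_1R]=\sum_{n\ne0}\alpha_n\big[fV_n-\Lambda(f_\xi V_n)\big]+r,\qquad \|q^{-1}r\|\lesssim\varepsilon N. \tag{22}
$$

By (16), $(\partial_t+i\omega_j(D))V_j$ equals $\varepsilon$ times the sum in (22), up to $O(\varepsilon^2N)$ in $qL^2$ and $O(\varepsilon^3N)$ in $L^2$. Here and in (iv) we cut off $\omega_j$ smoothly outside ${\rm supp}\,\chi$. Define

$$p(\xi)=\exp\Big(-C_*\int_{-\infty}^\xi q^2\,d\xi'\Big),\qquad \Phi=-\sum_{j\ne0}\frac1{c_j}\int p|V_j|^2dx .$$

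The expansion (14), taken one order further, and the bound $\|(\omega_j'(D)-c_j)V_j\|\lesssim\varepsilon N$ give

$$\langle i[\omega_j(D),p]V_j,V_j\rangle=\varepsilon c_j\int p_\xi|V_j|^2dx+O(\varepsilon^2WN+\varepsilon^3N^2).$$

These terms contribute $\varepsilon C_*\sum\|qp^{1/2}V_j\|^2$ to $d\Phi/dt$. Since $p$ decreases, $p^{1/2}|\Lambda Z|\le\Lambda(p^{1/2}|Z|)$. The coupling terms from (22) therefore contribute at most $\varepsilon C_0\sum\|qp^{1/2}V_j\|^2$ in absolute value, with $C_0$ independent of $C_*$. Fix $C_*=C_0+1$. Then $p\ge e^{-\pi C_*}$, and Young's inequality gives

$$|\Phi|\lesssim N^2,\qquad \frac{d\Phi}{dt}\ge c\,\varepsilon W^2-C\varepsilon^3N^2. \tag{23}$$

*(iv) Normal form for the branch $j=0$.* We construct $w=R_0+O(\varepsilon N)$ such that, for a real function $d\in C_c^\infty$,

$$(\partial_t+i\omega_0(D))w=i\varepsilon^2f^2d(D)w+O(\varepsilon^2W+\varepsilon^3N)\quad\text{in }L^2. \tag{24}$$

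By (a), the $O(\varepsilon)$ term in the equation for $R_0$ involves only the branches $j=2,3$. Put

$$\beta_j=\frac{i\,l_0L_1e_j}{\omega_0-\omega_j},\qquad w_1=R_0+\varepsilon f\sum_{j=2,3}\beta_j(D)R_j .$$

The denominators are $k(v_*\mp1)$, so $\beta_j$ is smooth by (18). It is real by (b). In (16) the terms of order $\varepsilon$ now cancel, and (14) leaves

$$(\partial_t+i\omega_0(D))w_1=\varepsilon^2\big[f^2Y(D)+f_\xi\tilde Y(D)\big]R+O(\varepsilon^3N),$$

where

$$Y=\chi\Big(l_0L_2+\sum_{j=2,3}\beta_jl_jL_1\Big),\qquad \tilde Y=\chi l_0L_3-i(\chi l_0)'L_1+\chi\omega_0'\sum_{j=2,3}\beta_jl_j .$$

By (a), $\tilde Ye_0=0$. By (b), $Ye_0=i\chi d$ with $d$ real. The component along $l_0$ thus gives the first term on the right of (24). What remains is a finite sum of terms

$$I=\varepsilon^2a\,(\gamma l_j)(D)R,\qquad j\ne0,\quad a\in\{f^2,f_\xi\},\quad {\rm supp}\,\gamma\subset{\rm supp}\,\chi .$$

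For $j=4,5$ the difference $\omega_0-\omega_j$ never vanishes. Adding $i\varepsilon^2a\,\big(\gamma l_j/(\omega_0-\omega_j)\big)(D)R$ to $w_1$ removes $I$ up to $O(\varepsilon^3N)$.

For $j=1,2,3$ we have $\omega_0-\omega_j=kd_j(k)$ with $d_j$ nowhere zero. In this case we add

$$w_I=-\varepsilon a\,\Lambda(\gamma l_j/d_j)(D)R .$$

Since $\partial_x\Lambda=\varepsilon(1-\Lambda)$, Eq. (16) gives

$$
\begin{aligned}
I+(\partial_t+i\omega_0(D))w_I={}&\varepsilon^2a\Lambda(\gamma l_j)(D)R-\varepsilon^2a\Lambda(\gamma l_j/d_j)(D)[fL_1R]\\
&-i\varepsilon[\omega_0(D),a]\Lambda(\gamma l_j/d_j)(D)R+O(\varepsilon^3N).
\end{aligned}
$$

The first two terms are $O(\varepsilon^2W+\varepsilon^3N)$ by (20) and (22). The third is $O(\varepsilon^3N)$ by (14), because $\omega_0'(0)=0$ implies $\omega_0'(D)\Lambda=O(\varepsilon)$. This proves (24).

By (14), $f^2d(D)$ is self-adjoint up to $O(\varepsilon)$. Hence

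$$\frac d{dt}\|w\|^2\lesssim\varepsilon^2WN+\varepsilon^3N^2. \tag{25}$$

*(v) The relative energy.* Let

$$\mathcal H_{\rm rel}=\mathcal H(U)-\mathcal H(U^a)-\langle\mathcal H'(U^a),\delta U\rangle .$$

Denote by $\mathfrak h_{\rm rel}$ and $m_{\rm rel}$ the corresponding first-order Taylor remainders of $\mathfrak h$ and of $m(\theta,u)$. With the dot denoting the real scalar product on $\mathbb C$,

$$\mathcal H_{\rm rel}=\int\Big[\mathfrak h_{\rm rel}+\frac A2|\delta G|^2+\frac A{2b}|\delta K|^2-AK^a\cdot m_{\rm rel}\Big]dx. \tag{26}$$

The density $\mathfrak h$ is quadratic in $(\theta_x,u_x)$, and its non-quadratic part has coefficients $O(u^2)$. Also $|m_{\rm rel}|\lesssim\delta\theta^2+\delta u^2$ and $|K^a|\lesssim\varepsilon^2q^4+\varepsilon^4$. With (13) this gives

$$\mathcal H_{\rm rel}=Q(R)+O\big(\varepsilon^2\|q^2\delta\theta\|^2+\varepsilon N^2\big). \tag{27}$$

Because $\mathcal J$ is constant and skew,

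$$\frac d{dt}\mathcal H_{\rm rel}=\big\langle U^a_t,\ \mathcal H'(U)-\mathcal H'(U^a)-\mathcal H''(U^a)\delta U\big\rangle+\big\langle S,\ \mathcal H'(U)-\mathcal H'(U^a)\big\rangle .$$

The second term is $O(\varepsilon^{13/2}N)$, since $\mathcal H'(U)-\mathcal H'(U^a)=O(N)$ in $H^{-1}$.

The first term is the derivative of (26) with respect to $U^a$, in the direction $U^a_t$, at fixed $\delta U$. By (10), the parts $\mathfrak h_{\rm rel}$ and $K^a\cdot m_{\rm rel}$ contribute $O(\varepsilon^3N^2)$. The part $|\delta G|^2$ contributes nothing. Since $\delta K=\delta B-b\,\delta m$, the part $|\delta K|^2$ contributes

$$-A\int\delta K\cdot\big[i\theta^a_t\,\delta m+u^a_t\,\delta(\partial_um)\big]dx=A\varepsilon^3\int\Theta_\tau\,\delta\theta\,\delta\kappa_\parallel\,dx+O(\varepsilon^3N^2).$$

Here we used $i\,\delta m=-e^{i\theta^a}\delta\theta+O(|\delta u|+\varepsilon^2|\delta\theta|)$, $\delta(\partial_um)=O(|\delta u|+\varepsilon|\delta\theta|)$ and (13). Now apply (21) with $\psi=\Theta_\tau\delta\theta$, for which $\|q^{-1}(1-\partial_\xi)\psi\|\lesssim\varepsilon^{-1}N$. We obtain

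$$\frac d{dt}\mathcal H_{\rm rel}\lesssim\varepsilon^2WN+\varepsilon^3N^2. \tag{28}$$

*(vi) The phase, and conclusion of the estimate.* Fix a real $\varphi\in C_c^\infty$ with $\int\varphi\,d\xi=1$, and put

$$y=\varepsilon^{3/2}\,{\rm Im}\int\varphi\,e^{-i\theta^a}\delta B\,dx=b\,\varepsilon^{3/2}\int\varphi\,\delta\theta\,dx+O(\varepsilon N).$$

The symbol $l_0(0)-\chi l_0(k)$ vanishes at $k=0$. Hence $\delta\theta_x=R_0+Z_x$ with $\|Z\|\lesssim N$. The weighted Poincaré inequality, applied to $\delta\theta-Z$, gives

$$\varepsilon\|q^2\delta\theta\|\lesssim|y|+\|R_0\|+\varepsilon N. \tag{29}$$

We have $\delta B_t=-\delta G_x+O(\varepsilon^{13/2})$. Integrating by parts, and using (13) and (21) with $\psi=\varepsilon^{5/2}(\varphi_\xi-if\varphi)$, we find

$$|y|\lesssim N,\qquad |dy/dt|\lesssim\varepsilon^2W+\varepsilon^3N. \tag{30}$$

Next, $\|\delta m_x\|\lesssim N$ and $\|\delta K\|\lesssim N$. It follows that $\|\delta\theta\|\lesssim\|\delta m\|\lesssim\|P\delta B\|+N$ and $\|P\delta B_x\|\lesssim N$. The equation for $\delta B$ then gives

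$$\varepsilon^3\frac d{dt}\|P\delta B\|^2=2\varepsilon^3\langle P\delta B_x,P\delta G\rangle+O(\varepsilon^8N)\lesssim\varepsilon^3N^2. \tag{31}$$

Consider

$$\mathcal E=\mathcal H_{\rm rel}+C_1(\|w\|^2+y^2)+\varepsilon^3\|P\delta B\|^2-c_0\Phi+\varepsilon^7 .$$

Choose $C_1$ large, then $c_0>0$ small, then $\varepsilon_0$ small. By (19), (27), (29) and the bound on $\|\delta\theta\|$, the quantity $\mathcal E$ is comparable to $N^2$. By (23), (25), (28), (30) and (31),

$$\frac{d\mathcal E}{dt}\le C\varepsilon^2WN+C\varepsilon^3N^2-c\,c_0\,\varepsilon W^2\le C'\varepsilon^3\mathcal E .$$

Gronwall's inequality gives $N\le C\varepsilon^{7/2}$ for $t\le T\varepsilon^{-3}$. For small $\varepsilon$ this improves the assumption $N\le\varepsilon^3$, which therefore persists as long as the solution exists in that interval. In particular $\|\delta\theta\|_\infty\lesssim\varepsilon^{11/4}$ and $\|\delta u\|_\infty+\|\delta G\|+\|\delta K\|\lesssim\varepsilon^{7/2}$. Together with (9) and (10), these bounds give (11).

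*(vii) Existence.* It remains to show that a smooth solution exists, and continues while its $H^1\times L^2\times L^2$ distance $\mathfrak n$ from the initial state is bounded. We adapt the energy method of [17], in the laboratory frame. Let $\nabla_x,\nabla_t$ be the covariant derivatives along $\mathbf M$, let $\mathbf B^{\top}$ be the part of $\mathbf B$ tangent to the sphere, and put $\mathbb J=\mathbf M\wedge$.

For $\nu>0$, the damped equation $\mathbf M_t=(\mathbb J+\nu)(J\nabla_x\mathbf M_x+A\mathbf B^\top)$ is parabolic. Coupled to the linear Maxwell system, it has local smooth solutions by the usual iteration. The velocity $\mathbf V=\mathbf M_t$ obeys

$$\nabla_t\mathbf V=(\mathbb J+\nu)\big[J\nabla_x^2\mathbf V+J|\mathbf M_x|^2\mathbf V-J(\mathbf V\cdot\mathbf M_x)\mathbf M_x+A(\mathbf B_t)^\top-A(\mathbf B\cdot\mathbf M)\mathbf V\big].$$

Put $I_n=\|\nabla_x^n\mathbf V\|^2+\|\partial_x^{n+1}(B,F)\|^2$. The equation for $\mathbf M$ bounds $\|\mathbf M_x\|_{H^{n+1}}$ in terms of $\mathfrak n,I_0,\dots,I_n$, and the leading term above is skew or dissipative. So, uniformly in $\nu\le1$, the derivative of $\mathfrak n^2+I_0$ is bounded by a polynomial in that quantity. For $n\ge1$ the Moser product estimates give $dI_n/dt\le C(1+I_n)$, with $C$ depending only on $\mathfrak n,I_0,\dots,I_{n-1}$. Letting $\nu\to0$ produces a local smooth solution of (1), which continues while $\mathfrak n$ and $I_0$ are bounded.

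For $\nu=0$, the terms $\int(\mathbf V\cdot\mathbf M_x)(\mathbb J\mathbf M_x\cdot\mathbf V)\,dx$ cancel in

$$\frac d{dt}\Big[\frac12\|\mathbf V\|^2-\frac{J^2}8\int|\mathbf M_x|^4dx\Big]=O\big(\|F_x\|\|\mathbf V\|+\|B\|_\infty\|\mathbf M_x\|_{L^4}^2\|\mathbf V\|\big).$$

Suppose that $\mathfrak n$ is bounded. Interpolation gives $\|\mathbf M_{xx}\|+\int|\mathbf M_x|^4dx\lesssim1+\|\mathbf V\|$ and $\|B\|_\infty^2\lesssim1+\|B_x\|$. The right side above is then $O(1+I_0)$, and so is $\frac d{dt}\|(B,F)_x\|^2$. By Gronwall's inequality $I_0$ is bounded on bounded time intervals. Since (vi) bounds $\mathfrak n$, the solution reaches $t=T\varepsilon^{-3}$. This completes the proof. ∎

The theorem applies to every Schwartz solution of the focusing mKdV equation, including multisolitons, breathers and dispersing waves. For example,

$$\Theta=\Theta_-+4\arctan e^{\alpha(\xi+\mu\alpha^2\tau)},\qquad \alpha>0,$$

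is a line soliton. It points the magnetization in the reversed direction at its centre and restores it afterwards.

The theorem also settles the sign of the nonlinearity. For the same variable $f=\theta_\xi$, the MKP-II equation of [2], without transverse dependence, contains the combination $f_{\xi\xi\xi}-\frac32f^2f_\xi$. The true limit contains $f_{\xi\xi\xi}+\frac32f^2f_\xi$, as in the formal derivations [3,5]. No rescaling of time or change of velocity turns one into the other. For $\mu\neq0$, the MKP-II equation is therefore not the long-wave limit of (1) in this regime.

To obtain a lasting reversal, choose any smooth $\Theta(\cdot,0)$ equal to $\pi/2$ for $\xi\ge1$ and to $-\pi/2$ for $\xi\le-1$. Take $U^a(0)$ as initial data. All the integrals in (7) start at $+\infty$, so the film ahead of the front is initially in the exact uniform equilibrium $\mathbf M=\hat{\mathbf z}$. The function $\Theta$ approaches its limits rapidly, uniformly for $\tau\le T$. In the laboratory coordinate $x$, Eq. (11) therefore gives, for every $n$,

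$$
\big|\mathbf M(x,t)-{\rm sgn}(x-vt)\,\hat{\mathbf z}\big|\le\frac{C_n}{(1+\varepsilon|x-vt|)^n}+C\varepsilon^2,\qquad 0\le t\le T\varepsilon^{-3}. \tag{32}
$$

Fix a tolerance and take $\varepsilon$ small. Then every point of the interval $0<x<vT\varepsilon^{-3}$, apart from end layers of width $O(\varepsilon^{-1})$, passes from $\hat{\mathbf z}$ to $-\hat{\mathbf z}$ to within that tolerance. The passage takes a time $O(\varepsilon^{-1})$, and the point stays reversed up to time $T\varepsilon^{-3}$. The EM front reverses the bias field together with the magnetization, and no damping is involved.

To summarize, we have proved that the focusing mKdV equation governs long plane EM waves of arbitrary rotation angle in an isotropic ferromagnetic film. The error is $O(\varepsilon^2)$ on the full time scale on which the profile changes, and no relation between the material parameters is needed. As a consequence, a single solution of the Landau-Lifshitz and Maxwell equations carries the whole magnetization to its opposite. The result requires positive exchange and initial data prepared to order $\varepsilon^{7/2}$. The case $J=0$, stability under transverse perturbations, and times beyond $O(\varepsilon^{-3})$ are not treated here.

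[1] C. H. Back et al., Science **285**, 864 (1999).

[2] V. Veerakumar and M. Daniel, arXiv:nlin/0107058.

[3] I. Nakata, J. Phys. Soc. Jpn. **60**, 77 (1991).

[4] H. Leblond, J. Phys. A **33**, 8105 (2000).

[5] M. Saravanan and A. Arnaudon, arXiv:1807.07732.

[6] T. Colin, C. Galusinski and H. G. Kaper, Commun. Partial Differ. Equ. **27**, 1625 (2002).

[7] D. Sanchez, J. Differ. Equ. **210**, 263 (2005).

[8] Y. Lu, arXiv:1202.3671.

[9] D. Chiron, Ann. Inst. H. Poincaré Anal. Non Linéaire **31**, 1175 (2014).

[10] P. Germain and F. Rousset, arXiv:1604.05710.

[11] A. de Laire and P. Gravejat, arXiv:1705.08146.

[12] R. E. Goldstein and D. M. Petrich, Phys. Rev. Lett. **67**, 3203 (1991).

[13] T. Kato, in *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[14] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[15] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

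[16] S. Doi, J. Math. Kyoto Univ. **34**, 319 (1994).

[17] P.-L. Sulem, C. Sulem and C. Bardos, Commun. Math. Phys. **107**, 431 (1986).
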